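\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\heta}{\widehat{\eta}}

\begin{document}

\title{\bf Fast rates for sparse additive classifiers:\\ statistical and computational limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classification by high-dimensional additive logistic models under a margin condition with exponent $\alpha$ and an arbitrary design. For $l_1$-sparse models the minimax excess risk is of order $(\ln d/n)^{(1+\alpha)/(4+\alpha)}$. A cascade of logistic Lasso fits attains it in polynomial time for $\alpha<2$, and attains $\sqrt{\ln d/n}$ for $\alpha>2$. Under the planted clique conjecture no polynomial-time classifier improves the exponent $1/2$, even with a hard margin and a design whose smallest eigenvalue is bounded away from zero. Thus the minimax exponent is computationally attainable exactly when it is at most $1/2$. We also find the exact minimax rate for models with $d_0$ active Sobolev components, and prove a computational gap for them in the statistical query model, where the barrier is $d_0$ times the squared rate of nonparametric testing.
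\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\bX\in[0,1]^d$ be a vector of features with distribution $\mP_X$ (the design), and let $Y\in\{0,1\}$ be a label with $P(Y=1|\bX=\bx)=p(\bx)$. The Bayes rule is $\eta^*=I\{p\ge1/2\}$. A classifier $\heta$ built from $n$ independent copies of $(\bX,Y)$ is judged by its excess risk
$$
\cE(\heta,\eta^*)=P(Y\ne\heta(\bX))-P(Y\ne\eta^*(\bX)),
$$
where the first probability also averages over the sample.

When $d$ is large, $p$ must have some structure. A sparse additive model (SpAM) postulates that
\begin{equation}\label{eq:additive}
g(\bx)=\ln\frac{p(\bx)}{1-p(\bx)}=\mu+\sum_{j=1}^d g_j(x_j),
\end{equation}
where the $g_j$ are smooth and either few of them are nonzero or the sum of their norms is bounded \cite{rllw,rwy,yz}. For $d_0$ active components of smoothness $s$, Abramovich \cite{a} obtained the classification rate
\begin{equation}\label{eq:source}
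\Big(\frac{d_0\ln(de/d_0)}{n}+d_0\,n^{-\frac{2s}{2s+1}}\Big)^{1/2}.
\end{equation}
He showed that sparse group Lasso and Slope classifiers reach it, up to logarithms, under a weighted restricted eigenvalue (WRE) condition. In that setting convex optimization is essentially optimal.

The rate (\ref{eq:source}) comes from distributions for which nearly every label is close to a coin toss. The usual way to exclude them is the margin condition \cite{mt,t04}
\begin{equation}\label{eq:margin}
P(|p(\bX)-1/2|\le h)\le Ah^\alpha\qquad\text{for all }h>0,
\end{equation}
where $\alpha\ge0$. It makes possible {\em fast rates}, that is, rates faster than $n^{-1/2}$. Optimal rates under conditions of this type are known for H\"older and compositional classes in a fixed dimension \cite{at,zsz}, for sparse linear models \cite{ag} and for binary concept classes \cite{hwx}. The general procedure of \cite{at} minimizes the number of misclassifications over a net, which is not feasible in high dimension.

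Feasible classifiers minimize a convex loss instead. They are analysed through comparison inequalities \cite{z,bjm,at}, such as
\begin{equation}\label{eq:comparison}
\cE(I\{\widehat p\ge1/2\},\eta^*)\le C\big(\mE\|\widehat p-p\|^2_{L_2(\mP_X)}\big)^{\frac{1+\alpha}{2+\alpha}} .
\end{equation}
For $l_1$-sparse models the squared error is of order $\sqrt{\ln d/n}$, so (\ref{eq:comparison}) gives the exponent $(1+\alpha)/(4+2\alpha)$, familiar from the dimension-free bounds for boosting \cite{blv}. To our knowledge this is the best available guarantee for a polynomial-time classifier in these models. It leaves open how much the margin condition helps, and how much of that help is available to a feasible method.

We answer both questions for $l_1$-sparse models, including $l_1$-bounded linear logistic regression. The excess risk is $n^{-e+o(1)}$ with the following exponents $e$.
\begin{center}
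\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc}
\hline
bound from (\ref{eq:comparison}) & best in polynomial time & minimax\\ \hline
$\frac{1+\alpha}{4+2\alpha}$ & $\min\big\{\frac{1+\alpha}{4+\alpha},\frac12\big\}$ & $\frac{1+\alpha}{4+\alpha}$\\ \hline
\end{tabular}
\end{center}
The middle exponent is attained through a general reduction of classification to regression, and exceeds the first for every $\alpha>0$. Its optimality is conditional on the planted clique conjecture. So fast rates exist for $\alpha>2$ but cannot be computed, and eigenvalue conditions do not remove the obstacle. For the classes of \cite{a} we determine the minimax rate for every $\alpha$, with no logarithmic loss. We also show, without any conjecture, that statistical query algorithms miss it in a range of $d_0$, even under the WRE condition.

The closest hardness result is that of \cite{ddkwz}: statistical query algorithms need a sample size quadratic in the inverse accuracy to learn large-margin halfspaces with random label noise. Our main lower bound concerns a correctly specified logistic model, applies to all polynomial-time algorithms, and is matched for every $\alpha$. Planted clique was brought into minimax theory by \cite{br} and was used for estimation in a matrix logistic model by \cite{bb}.

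Section \ref{sec:classifier} defines the classes and the cascade classifier. Section \ref{sec:minimax} gives the minimax rates and Section \ref{sec:comp} the computational lower bounds. The proofs are collected in Appendix \ref{sec:appendix}.

\section{Cascade classifier}\label{sec:classifier}
Fix $s>1/2$. For a function $u(x)=\sum_{\ell\ge1}\beta_\ell\cos(\pi\ell x)$ on $[0,1]$ put $\|u\|_s^2=\sum_\ell\ell^{2s}\beta_\ell^2$. We consider two sets of logits of the form (\ref{eq:additive}):
\begin{align*}
\cG_0(d_0)&=\big\{g:\ |\mu|\le1,\ \max_j\|g_j\|_s\le1,\ \#\{j:g_j\ne0\}\le d_0\big\},\\
\cG_1(R)&=\big\{g:\ |\mu|+\textstyle\sum_j\|g_j\|_s\le R\big\}.
\end{align*}
The first is the Sobolev class of \cite{a} with common smoothness, unit radii and a bounded intercept. We centre the components with respect to Lebesgue measure, which only moves constants into $\mu$. The second is its convex relaxation, studied for regression in \cite{yz}. After the substitution $z_j=\cos(\pi x_j)$ it contains the linear logits $\mu+\sum_j\beta_jz_j$ on $[-1,1]^d$ with $|\mu|+\sum_j|\beta_j|\le R$.

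Let $\cR_\alpha(\heta,\cG)$ be the supremum of $\cE(\heta,\eta^*)$ over all $g\in\cG$ and all designs satisfying (\ref{eq:margin}). Classifiers may be randomized. Unless stated otherwise, the positive constants $C,c$ depend only on $s$, $\alpha$ and $A$. In all lower bounds we assume $A\ge A_0$ for a sufficiently large constant $A_0=A_0(s,\alpha)\ge10^\alpha$.

Inequality (\ref{eq:comparison}) is wasteful because it allows the whole error of $\widehat p$ to sit near the decision boundary. We therefore refit the model on shrinking neighbourhoods of the estimated boundary. Such localization is used in active learning to save labels \cite{bbz,m}. Here it improves the rate for an ordinary sample.

Take any {\em base procedure} that maps a sample to an estimator of $p$. For $1\le K\le\log_2n$ define a cascade with $K$ stages as follows. From the first half of the sample take disjoint blocks of sizes
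$$
n_k=\lfloor n/(8a_k^2)\rfloor,\qquad a_k=\min(k,K+1-k),\qquad k=1,\dots,K.
$$
Start with $U_1=[0,1]^d$. At stage $k$:
\begin{enumerate}
\item apply the base procedure to the observations of the $k$-th block whose features lie in $U_k$, and call the result $\widehat p_k$;
\item put $U_{k+1}=\{\bx\in U_k:\ |\widehat p_k(\bx)-1/2|\le2^{-k}\}$;
\item give the points of $U_k\setminus U_{k+1}$ the label $I\{\widehat p_k(\bx)\ge1/2\}$.
\end{enumerate}
The points of $U_{K+1}$ get the label 1. The {\em cascade classifier} $\heta_C$ is the cascade that makes the fewest errors on the second half of the sample. It does not use $\alpha$, $A$ or $\mP_X$.

\begin{theorem}\label{th:cascade}
Let $B\ge1$ and $0<\theta<1$. Suppose that for every design $Q$ and every $0\le m\le n$ the base procedure, applied to $m$ observations with design $Q$ and conditional probability $p$, satisfies
\begin{equation}\label{eq:base}
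\mE\|\widehat p-p\|^2_{L_2(Q)}\le\Big(\frac{B}{m+1}\Big)^\theta .
\end{equation}
If (\ref{eq:margin}) holds and $\alpha\ne1/(1-\theta)$, then
$$
\cE(\heta_C,\eta^*)\le C\Big(\frac Bn\Big)^{\min\left\{\frac{\theta(1+\alpha)}{2+\alpha\theta},\ \theta\right\}},
$$
where $C$ depends only on $\alpha$, $A$ and $\theta$. For $\alpha=1/(1-\theta)$ the bound holds with an extra factor $\ln^3n$.
\end{theorem}

From the same base procedure, (\ref{eq:comparison}) gives only the exponent $\theta(1+\alpha)/(2+\alpha)$, which is strictly smaller for every $\alpha>0$.

For $\cG_1(R)$ our base procedure is the constrained logistic Lasso. Its dictionary consists of the constant 1 and the functions $\cos(\pi\ell x_j)$ with $j\le d$ and $\ell\le\lceil n^{1/(2s-1)}\rceil$. It minimizes the empirical logistic loss, to accuracy $n^{-1/2}$, over the linear combinations whose coefficients have $l_1$-norm at most $R'=R(\sum_\ell\ell^{-2s})^{1/2}$. This takes $O(R^2\sqrt n)$ Frank--Wolfe steps \cite{j}. The resulting {\em cascade Lasso classifier} $\heta_{CL}$ therefore runs in time polynomial in $n$, $d$ and $R$.

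\section{Minimaxity across sparse additive classes}\label{sec:minimax}

\subsection{$l_1$-sparse classes}
In this subsection $R\ge5$, $d\ge n$ and $R^2\ln d\le n$. The radius $R$ may grow with $n$.

\begin{theorem}\label{th:l1upper}
\begin{enumerate}
\item For $\alpha\ne2$ the cascade Lasso classifier satisfies
$$
\cR_\alpha(\heta_{CL},\cG_1(R))\le C\Big(\frac{R^2\ln d}{n}\Big)^{\min\left\{\frac{1+\alpha}{4+\alpha},\ \frac12\right\}} .
$$
For $\alpha=2$ the bound holds with an extra factor $\ln^3n$.
\item For every $\alpha\ge0$ there is a classifier $\heta$ with
$$
\cR_\alpha(\heta,\cG_1(R))\le C\Big(\frac{R^2\ln d}{n}\Big)^{\frac{1+\alpha}{4+\alpha}} .
$$
\end{enumerate}
\end{theorem}

The second bound cannot be improved.

\begin{theorem}\label{th:l1lower}
If $d\ge n^2$, then for every $\alpha\ge0$
$$
\inf_{\widetilde\eta}\cR_\alpha(\widetilde\eta,\cG_1(R))\ge c\Big(\frac{R^2\ln d}{n}\Big)^{\frac{1+\alpha}{4+\alpha}} .
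$$
\end{theorem}

Hence for $\alpha<2$ one polynomial-time classifier is minimax, adaptively in $\alpha$, with no logarithmic loss and no condition on the design. For $\alpha>2$ its bound stays at $R\sqrt{\ln d/n}$ while the minimax risk keeps decreasing. Section \ref{sec:comp} shows that this phase transition is computational.

\subsection{$l_0$-sparse classes}

\begin{theorem}\label{th:l0}
Let $1\le d_0\le d$, $d_0\ln(de/d_0)\le n$ and $d_0^{1+1/(2s)}\le n$. Then for every $\alpha\ge0$
$$
\inf_{\widetilde\eta}\cR_\alpha(\widetilde\eta,\cG_0(d_0))\ \asymp\
\Big(\frac{d_0\ln(de/d_0)}{n}\Big)^{\frac{1+\alpha}{2+\alpha}}
+\Big(\frac{d_0^{1+1/(2s)}}{n}\Big)^{\frac{s(1+\alpha)}{(2+\alpha)s+1}} .
$$
\end{theorem}

At $\alpha=0$ this is (\ref{eq:source}). The first term is the cost of selecting features and agrees with the linear case \cite{ag}. The second has the one-dimensional exponent of \cite{at}, with the sample size divided by $d_0^{1+1/(2s)}$. Substituting the square of (\ref{eq:source}) into (\ref{eq:comparison}) gives the first term correctly, but adds $\alpha/2$ to the denominator of the second exponent. Theorem \ref{th:cascade} with $\theta=2s/(2s+1)$ and $B\asymp d_0^{1/\theta}$ gives the correct second term for $\alpha<2s+1$.

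\section{Computational lower bounds}\label{sec:comp}
In this section $d=\lceil n^\gamma\rceil$ for a fixed rational $\gamma>2$. The lower bounds hold on problems that look very favourable. Call a pair $(g,\mP_X)$ {\em regular} if
$$
|p(\bX)-1/2|>0.1\ \text{ a.s.}\qquad\text{and}\qquad \mE\psi^2(\bX)\ge\frac15\int_{[0,1]^d}\psi^2(\bx)\,d\bx
$$
for every additive cosine polynomial $\psi$ of degree at most $n$. The first property implies (\ref{eq:margin}) for every $\alpha$, with $A=10^\alpha$. The second implies the WRE condition of \cite{a} with constant $1/5$, whatever the cone.

\subsection{Polynomial-time classifiers}
A polynomial-time classifier is a randomized algorithm that receives the sample and a point $\bx$, reads real numbers bit by bit, and returns $\heta(\bx)$ in time polynomial in $n$ and $d$. We use the standard planted clique conjecture; see \cite{aks,br,fgrvx} for background and evidence.

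\begin{assumption}[planted clique]\label{as:pc}
Let $0<\delta<1/2$ be fixed. No randomized polynomial-time test distinguishes the random graph $G(N,1/2)$ from the same graph with a clique planted on $\lceil N^{1/2-\delta}\rceil$ random vertices, with both error probabilities tending to zero.
\end{assumption}

\begin{theorem}\label{th:pc}
Fix $R\ge5$ and $\epsilon>0$. Under Assumption \ref{as:pc}, no polynomial-time classifier satisfies $\cE(\heta,\eta^*)=O(n^{-1/2-\epsilon})$ uniformly over the regular pairs with $g\in\cG_1(R)$.
\end{theorem}

Together with Theorems \ref{th:l1upper} and \ref{th:l1lower}, this gives the main result of the paper.

\begin{corollary}\label{cor:main}
Fix $R\ge5$ and $\alpha\ge0$. The supremum of the numbers $e$ such that some classifier has $\cR_\alpha(\heta,\cG_1(R))=O(n^{-e})$ equals $\frac{1+\alpha}{4+\alpha}$. Under Assumption \ref{as:pc}, the supremum over polynomial-time classifiers equals $\min\{\frac{1+\alpha}{4+\alpha},\frac12\}$.
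\end{corollary}

The proofs of Theorems \ref{th:l1lower} and \ref{th:pc} use only logits that are linear in the $\cos(\pi x_j)$. The corollary therefore holds also for $l_1$-bounded linear logistic regression on $[-1,1]^d$.

In the hard problems, a small subpopulation has a different Bayes label from everyone else. It is marked by many features jointly, and the effect of each single feature is too weak to be noticed. Ignoring the subpopulation costs less than $n^{-1/2}$. That is harmless for regression, but it rules out a fast rate.

\subsection{Statistical query classifiers}
For a restricted model of computation we can dispense with Assumption \ref{as:pc}, let $R$ grow, and cover $\cG_0(d_0)$. A {\em statistical query classifier} with sample size $n$ \cite{fgrvx} does not see the data. It adaptively submits functions $\Phi(\bx,y)\in[0,1]$ and receives $v=\mE\Phi(\bX,Y)$ up to an adversarial error of at most $\max\{1/n,\sqrt{v(1-v)/n}\}$. Its other computations are unrestricted.

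\begin{theorem}\label{th:sq}
Fix $\epsilon>0$ and consider either of the following cases:
\begin{enumerate}
\item $\cG=\cG_1(R)$ with $R=n^\kappa$, $0<\kappa<\frac12$, and $\rho_n=R\,n^{-1/2}$;
\item $\cG=\cG_0(d_0)$ with $d_0=\lfloor n^\kappa\rfloor$, $\frac{4s-1}{8s+2}<\kappa<\frac{4s}{4s+1}$, and $\rho_n=d_0\,n^{-\frac{4s}{4s+1}}$.
\end{enumerate}
For every statistical query classifier making polynomially many queries and all large $n$, there are a regular pair with $g\in\cG$ and admissible answers for which $\cE(\heta,\eta^*)\ge\rho_nn^{-\epsilon}$.
\end{theorem}

The first case matches the dependence on $R$ in Theorem \ref{th:l1upper}. In the second, $n^{-4s/(4s+1)}$ is the squared rate of nonparametric testing \cite{is}, so $\rho_n$ is the total energy of $d_0$ components that cannot be detected one at a time. As $\alpha\to\infty$, the rate in Theorem \ref{th:l0} approaches $d_0^{1+1/(2s)}/n$ on the logarithmic scale. Thus for
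$$
\frac{4s-1}{8s+2}<\kappa<\frac{2s}{4s+1}
$$
and all large $\alpha$, the minimax risk is smaller than $\rho_n$ by a power of $n$, although the hard designs satisfy the WRE condition. We do not determine the best polynomial-time rate over $\cG_0(d_0)$.

\appendix
\section{Appendix}\label{sec:appendix}
Write $f=p-1/2$ and $F(z)=e^z/(1+e^z)$, so that $p=F(g)$ and $|f|\le|g|$. For a fixed classifier $\eta$ the excess risk is
$$
\cE(\eta)=2\,\mE\big[|f(\bX)|\,I\{\eta(\bX)\ne\eta^*(\bX)\}\big].
$$
Constants may change from line to line.

\subsection{Proofs of the upper bounds}
We begin with a standard PAC-Bayesian bound (cf.\ \cite{c}). Let $\widehat L$ be the empirical misclassification error on $n$ observations.

\begin{lemma}\label{lem:pb}
Assume (\ref{eq:margin}) and let $0<h\le1$.

(a) Let $\pi$ be a distribution on classifiers, and draw $\heta$ with density proportional to $e^{-nh\widehat L(\eta)}$ with respect to $\pi$. Then for every distribution $\pi'$
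$$
\cE(\heta,\eta^*)\le2Ah^{1+\alpha}+2\int\cE\,d\pi'+\frac{2KL(\pi',\pi)}{nh}.
$$

(b) If $\heta$ minimizes $\widehat L$ over $M$ fixed classifiers $\eta_i$, then
$$
\cE(\heta,\eta^*)\le2Ah^{1+\alpha}+2\min_i\cE(\eta_i)+\frac{2\ln M}{nh}.
$$
\end{lemma}

\begin{proof}
Let $W=I\{Y\ne\eta(\bX)\}-I\{Y\ne\eta^*(\bX)\}$. Then $\mE W=\cE(\eta)$ and $\mE W^2=\mP_X(\eta\ne\eta^*)\le Ah^\alpha+\cE(\eta)/(2h)$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$
\mE e^{-hW}\le\exp\big(-h\cE(\eta)/2+Ah^{2+\alpha}\big).
$$
Take the product over the sample and integrate over $\pi$. The Donsker--Varadhan formula and Jensen's inequality give, for every data-dependent $\widehat\pi$,
$$
\frac12\,\mE\int\cE\,d\widehat\pi\le Ah^{1+\alpha}+\mE\Big[\int\big(\widehat L(\eta)-\widehat L(\eta^*)\big)d\widehat\pi+\frac{KL(\widehat\pi,\pi)}{nh}\Big].
$$
The distribution in (a) minimizes the bracket, so it may be replaced there by $\pi'$. For (b), take $\pi$ uniform and $\widehat\pi$ the point mass at $\heta$.
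\end{proof}

\subsubsection{Proof of Theorem \ref{th:cascade}}
Put $\xi=B/n$ and define $t$ by $t^{2+\alpha\theta}=\xi^\theta$. We may assume $t\le1/2$, since otherwise the claim is trivial. Let $\Delta_k=2^{-k}$ and choose $K$ with $t\le\Delta_K<2t$. As $t\ge n^{-1/2}$, we have $K\le\log_2n$. For the cascade with $K$ stages put
$$
w_k=\mE\,\mP_X(U_k),\qquad e_k=\mE\int_{U_k}(\widehat p_k-p)^2d\mP_X .
$$

Condition on $U_k$, and let $w>0$ be its mass. The number $m$ of observations used at stage $k$ is binomial with parameters $n_k$ and $w$, so $\mE(m+1)^{-1}\le((n_k+1)w)^{-1}\le8a_k^2/(nw)$. Given $m$, they are independent, with design $\mP_X(\cdot|U_k)$ and the same $p$. By (\ref{eq:base}) and two applications of Jensen's inequality,
\begin{equation}\label{eq:ek}
e_k\le8a_k^2\,\xi^\theta w_k^{1-\theta}.
\end{equation}
On $U_{k+1}$ either $|f|\le2\Delta_k$ or $|\widehat p_k-p|>\Delta_k$. Hence $w_{k+1}\le A(2\Delta_k)^\alpha+e_k/\Delta_k^2$. Put $y_k=w_k/\Delta_k^\alpha$. Since $a_k\le2^{K-k}\le\Delta_k/t$, (\ref{eq:ek}) gives
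$$
\frac{e_k}{\Delta_k^{2+\alpha}}\le8a_k^2\Big(\frac t{\Delta_k}\Big)^{2+\alpha\theta}y_k^{1-\theta}\le8y_k^{1-\theta}.
$$
So $y_1=2^\alpha$ and $y_{k+1}\le2^\alpha(2^\alpha A+8y_k^{1-\theta})$. The recursion is sublinear, and therefore $y_k\le C$ for all $k\le K$.

If a point receives a label different from $\eta^*$ at stage $k$, then $|\widehat p_k-p|\ge|f|+\Delta_k$ there, so $|f|\le(\widehat p_k-p)^2/\Delta_k$. On $U_{K+1}$ either $|f|\le2\Delta_K$, or $|\widehat p_K-p|\ge|f|/2>\Delta_K$ and then $|f|\le2(\widehat p_K-p)^2/\Delta_K$. The excess risk of this cascade is thus at most
$$
Ct^{1+\alpha}+C\sum_{k=1}^K\frac{e_k}{\Delta_k}\le Ct^{1+\alpha}+C\xi^\theta\sum_{k=1}^Ka_k^2\,\Delta_k^{\alpha(1-\theta)-1}.
$$
If $\alpha(1-\theta)<1$, use $a_k\le K+1-k$ to bound the last term by $C\xi^\theta t^{\alpha(1-\theta)-1}=Ct^{1+\alpha}$. If $\alpha(1-\theta)>1$, use $a_k\le k$ to bound it by $C\xi^\theta$. In the remaining case it is at most $C\xi^\theta K^3$.

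Finally, condition on the first half of the sample and apply Lemma \ref{lem:pb}(b) with $h=t$ to the second half. The choice of $K$ at most doubles the risk and adds $Ct^{1+\alpha}+C\ln(\log_2n)/(nt)$. This is $O(t^{1+\alpha})$ because $nt^{2+\alpha}\ge n^{2(1-\theta)/(2+\alpha\theta)}$. \qed

\subsubsection{Proof of Theorem \ref{th:l1upper}}
Let $M$ be the size of the dictionary. As $d\ge n$, we have $\ln(2M)\le C\ln d$. Let $g^\circ$ be the truncation of $g$ to the dictionary. By the Cauchy--Schwarz inequality its coefficients have $l_1$-norm at most $R'$, and $\|g-g^\circ\|_\infty\le CR/\sqrt n$.

The logistic loss is 1-Lipschitz in the logit. By symmetrization and contraction \cite{bm}, the Lasso fitted to $1\le m\le n$ observations has expected excess logistic risk at most $CR\sqrt{\ln(2M)/m}+CR/\sqrt n$, for every design $Q$. By Pinsker's inequality the excess logistic risk is at least $2\|\widehat p-p\|^2_{L_2(Q)}$. So (\ref{eq:base}) holds with $\theta=1/2$ and $B=CR^2\ln d$, trivially also for $m=0$. Theorem \ref{th:cascade} gives part 1.

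For part 2, let $0<t\le1$ and suppose that a random function $\bar g\sim\pi'$ satisfies
\begin{equation}\label{eq:subg}
P(|\bar g(\bx)-g(\bx)|\ge z)\le Ce^{-cz^2/t^2}\qquad\text{for all }\bx\text{ and }z\ge0 .
\end{equation}
The classifier $I\{\bar g\ge0\}$ can differ from $\eta^*$ only where $|\bar g-g|\ge|f|$. Its mean excess risk is therefore at most
$$
C\,\mE\big[|f|e^{-cf^2/t^2}\big]\le C\sum_{i\ge1}(it)^{1+\alpha}e^{-c(i-1)^2}\le Ct^{1+\alpha}.
$$
For any prior $\pi$ on functions, Lemma \ref{lem:pb}(a) with $h=t$ now yields
\begin{equation}\label{eq:gibbs}
\cE(\heta,\eta^*)\le Ct^{1+\alpha}+\frac{2KL(\pi',\pi)}{nt}.
\end{equation}

Take $t=(R^2\ln d/n)^{1/(4+\alpha)}$ and $k=\lceil R^2/t^2\rceil$. The function $g^\circ$ is a convex combination of the $2M$ functions obtained by multiplying the dictionary by $\pm R'$. Following Maurey's argument \cite{p}, let $\bar g$ be the average of $k$ independent draws from this combination. Hoeffding's inequality and $R/\sqrt n\le t$ give (\ref{eq:subg}). Let $\pi$ be the law of the average of $k$ uniform draws. Then $KL(\pi',\pi)\le k\ln(2M)\le Cnt^{2+\alpha}$, and (\ref{eq:gibbs}) proves part 2. \qed

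\subsubsection{Proof of the upper bound in Theorem \ref{th:l0}}
The claimed rate is of order $t^{1+\alpha}$, where $t=\max(t_1,t_2)\le1$ and
\begin{equation}\label{eq:t12}
nt_1^{2+\alpha}=d_0\ln(de/d_0),\qquad nt_2^{2+\alpha+1/s}=d_0^{1+1/(2s)}.
\end{equation}
Put $m=(d_0/t^2)^{1/(2s)}\ge1$. Under $\pi$, choose a set of $d_0$ features uniformly and give their components independent coefficients $N(0,m^{-1}\ell^{-2s})$. Under $\pi'$, fix a set $\cJ$ of $d_0$ features containing the active ones, and use independent coefficients $N(\beta_{j\ell},m^{-1}\max(\ell,m)^{-2s})$, where the $\beta_{j\ell}$ are the true coefficients. In both cases treat the intercept as one more coefficient with $\ell=1$.

Then $\bar g(\bx)-g(\bx)$ is centred Gaussian with variance at most $Cd_0m^{-2s}=Ct^2$, so (\ref{eq:subg}) holds. Each component contributes at most
$$
\frac m2\sum_\ell\ell^{2s}\beta_{j\ell}^2+s\sum_{\ell\le m}\ln\frac m\ell\le\Big(s+\frac12\Big)m
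$$
to the divergence, and so does the intercept. Hence $KL(\pi',\pi)\le\ln\binom d{d_0}+Cd_0m\le Cnt^{2+\alpha}$. Apply (\ref{eq:gibbs}). \qed

\subsection{Proofs of the minimax lower bounds}

\begin{lemma}\label{lem:cube}
Let $0<\tau\le1$, $b>0$ and $A\ge(F(b)-1/2)^{-\alpha}$. Suppose there are points $\bx_0,\dots,\bx_v$ and, for each $\sigma\in\{\pm1\}^v$, a logit $g_\sigma\in\cG$ with $g_\sigma(\bx_0)=b$ and $g_\sigma(\bx_i)=\sigma_i\tau$ for $i\ge1$. Then
$$
\inf_{\widetilde\eta}\cR_\alpha(\widetilde\eta,\cG)\ge c\min\{\tau^{1+\alpha},\,v/(n\tau)\}.
$$
\end{lemma}

\begin{proof}
Let $h=F(\tau)-1/2\in[\tau/5,\tau/4]$ and $w=\min\{h^\alpha,v/(44nh^2)\}$. Give mass $w/v$ to each $\bx_i$ with $i\ge1$, and mass $1-w$ to $\bx_0$. Then (\ref{eq:margin}) holds. If $\sigma$ and $\sigma'$ differ in one coordinate, the divergence between the laws of the samples is at most $22nwh^2/v\le1/2$, so their total variation distance is at most $1/2$. An error at $\bx_i$ costs $2hw/v$. Assouad's lemma \cite{t09} bounds the risk below by $hw/2$.
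\end{proof}

In each case below it thus suffices to find such points with $\tau\asymp t$ and $v\ge cnt^{2+\alpha}$, where $t^{1+\alpha}$ is the claimed rate.

We use the following form of Kashin's theorem \cite{k,sch}. There is an absolute constant $0<c_0\le1$ such that for every $k\ge1$ some matrix $H\in\{\pm1\}^{q\times k}$, with $c_0k\le q\le k$, satisfies $|H^Ty|_1\ge c_0k|y|_2$ for all $y\in\mathbb R^q$. By duality,
\begin{equation}\label{eq:kashin}
H[-1,1]^k\supseteq c_0\sqrt k\,[-1,1]^q .
\end{equation}
We also need the norm of a sum of bumps. If $\phi$ is smooth with compact support in $(0,1)$, and $u(x)=\sum_{a=0}^{m-1}\omega_a\phi(mx-a)$ has zero integral, then
\begin{equation}\label{eq:bumps}
\|u\|_s^2\le Cm^{2s-1}\sum_a\omega_a^2 .
\end{equation}
For an integer exponent $s\ge0$ this is Parseval's identity for $u^{(s)}$. The general case follows by H\"older's inequality.

\subsubsection{Proof of Theorem \ref{th:l1lower}}
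Let $t=(R^2\ln d/n)^{1/(4+\alpha)}$, $k=\lceil R^2/t^2\rceil$ and $l=\lfloor\frac12\log_2d\rfloor-1$. Since $k\le n\le\sqrt d$, we can index $k2^l<d$ of the features, excluding the last one, by pairs $(j,\varepsilon)$ with $j\le k$ and $\varepsilon\in\{\pm1\}^l$. For $i\le q$ and $a\le l$, let $\bx_{ia}$ be a point with $\cos(\pi x_{j,\varepsilon})=H_{ij}\varepsilon_a$ and $x_d=1/2$. Let $\bx_0=(1/2,\dots,1/2,0)$.

Given $\sigma\in\{\pm1\}^{q\times l}$, choose by (\ref{eq:kashin}) a matrix $\omega\in[-1,1]^{k\times l}$ with $H\omega=c_0\sqrt k\,\sigma$. Write its $j$-th row as a convex combination $\sum_\varepsilon\lambda_{j,\varepsilon}\varepsilon$, and put
$$
g_\sigma(\bx)=\cos(\pi x_d)+\frac R{2k}\sum_{j,\varepsilon}\lambda_{j,\varepsilon}\cos(\pi x_{j,\varepsilon}).
$$
Then $g_\sigma\in\cG_1(R)$, $g_\sigma(\bx_0)=1$, and $g_\sigma(\bx_{ia})=\sigma_{ia}\tau$ with $\tau=c_0R/(2\sqrt k)\asymp t$. Also $v=ql\ge cR^2\ln d/t^2=cnt^{2+\alpha}$. \qed

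\subsubsection{Proof of the lower bound in Theorem \ref{th:l0}}
Fix a smooth $\phi$ with compact support in $(0,1)$, zero integral, $\phi(1/4)=1$ and $\phi(3/4)=-1$. Let $b>0$ be a small constant. We treat $t_1$ and $t_2$ from (\ref{eq:t12}) separately, using points $\bx_{ia}\in[0,1/2]^d$.

For $t_1$, let $l=\lfloor\log_2(d/d_0)\rfloor+1$. Index $d_02^{l-1}\le d$ features by pairs $(j,\varepsilon)$ with $j\le d_0$, $\varepsilon\in\{\pm1\}^l$ and $\varepsilon_1=1$. For $i\le d_0$ and $a\le l$, choose $\bx_{ia}$ with $\phi(2x_{j,\varepsilon})=\varepsilon_aI\{i=j\}$. Given $\sigma\in\{\pm1\}^{d_0\times l}$, let $\varepsilon(j)$ be $\sigma_{j1}$ times its $j$-th row. The function $bt_1\sum_j\sigma_{j1}\phi(2x_{j,\varepsilon(j)})$ equals $bt_1\sigma_{ia}$ at $\bx_{ia}$, and $v=d_0l\ge cnt_1^{2+\alpha}$.

For $t_2$, let $m=\lceil(d_0/t_2^2)^{1/(2s)}\rceil$ and take $H$ with $k=d_0$. For $i\le q$ and $0\le a<m$, choose $\bx_{ia}$ with $\phi(2mx_j-a)=H_{ij}$ for all $j\le d_0$. Given $\sigma$, choose $\omega\in[-1,1]^{d_0\times m}$ with $H\omega=c_0\sqrt{d_0}\,\sigma$. The function $bm^{-s}\sum_{j,a}\omega_{ja}\phi(2mx_j-a)$ equals $\tau\sigma_{ia}$ at $\bx_{ia}$, where $\tau=bc_0\sqrt{d_0}\,m^{-s}\asymp t_2$. Here $v=qm\ge cnt_2^{2+\alpha}$.

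In both cases add $b\phi(2x-1)$ to one of the $d_0$ components and take $\bx_0=(5/8,\dots,5/8)$. The values at the $\bx_{ia}$ do not change, and the value at $\bx_0$ is $b$. By (\ref{eq:bumps}) the resulting logits belong to $\cG_0(d_0)$ when $b=b(s)$ is small. Apply Lemma \ref{lem:cube}. \qed

\subsection{Proofs of the computational lower bounds}
From now on constants may also depend on $\gamma$, $\kappa$ and $\epsilon$. Call a quantity {\em negligible} if it is $O(e^{-n^c})$ for some $c>0$.

Both proofs use a design $P_0$ whose coordinates are uniform and pairwise independent, a second design $P_K$, and an additive function $T$ such that
\begin{equation}\label{eq:conc}
P_0(|T|>1/4)\quad\text{and}\quad P_K(|T-1|>1/4)\quad\text{are negligible.}
\end{equation}
The logit is $g=1-2T$. Thus $\eta^*=1$ under $P_0$ and $\eta^*=0$ under $P_K$, up to negligible probability. Put $G=\{|T|\le1/4\}\cup\{|T-1|\le1/4\}$.

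\begin{lemma}\label{lem:regular}
If a design $\bar P$ satisfies $\bar P\ge P_0/4$ and $\bar P(G^c)$ is negligible, then the pair $(g,\bar P(\cdot|G))$ is regular for large $n$.
\end{lemma}

\begin{proof}
On $G$ we have $|g|\ge1/2$, and $F(1/2)>0.6$. An additive cosine polynomial $\psi$ of degree at most $n$ satisfies $\int\psi^2dP_0=\int\psi^2d\bx$ and $\|\psi\|_\infty^2\le(2dn+1)\int\psi^2d\bx$. Therefore
$$
\int_G\psi^2d\bar P\ge\frac14\big(1-(2dn+1)P_0(G^c)\big)\int\psi^2d\bx\ge\frac15\int\psi^2d\bx .\qedhere
$$
\end{proof}

\subsubsection{Proof of Theorem \ref{th:pc}}
Suppose that such a classifier exists. Given a graph on $N$ vertices, put
$$
w=\lceil N^{1/2-\delta}\rceil/N,\qquad D=\lfloor N^{1-\delta}\rfloor,\qquad n=\lfloor N^{1-5\delta}\rfloor .
$$
Choose the rational number $\delta>0$ so small that $d\ge D^2$, $nw\to\infty$ and $n^{-1/2-\epsilon}=o(w)$.

We use two disjoint sets $V_1,V_2$ of $D$ vertices each, and $2n$ further vertices, called rows. This is $o(N)$ vertices in all. By \cite{df}, drawing $m$ balls with and without replacement from an urn of $N$ balls of two colours gives laws within total variation distance $4m/N$. So in the planted case we may assume that our vertices belong to the clique independently with probability $w$. Let $K_i$ be the part of the clique in $V_i$, and $K=K_1\cup K_2$. With probability tending to one, $|K_1|,|K_2|\ge wD/2$. Condition on such a $K$. Then $n=o(|K_1||K_2|)$.

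\medskip\noindent{\em Features.}
Turn a vector $z\in\{\pm1\}^{V_1\cup V_2}$ into a point $\bX$ with conditionally independent coordinates as follows. For $(a,b)\in V_1\times V_2$, the coordinate $X_{ab}$ is uniform on $[0,1/2]$ if $z_az_b=1$, and on $[1/2,1]$ otherwise. The other $d-D^2$ coordinates are uniform on $[0,1]$. The binary digits of $\bX$ can be generated when they are requested.

Let $P_0$ be the law of $\bX$ for uniform $z$; its coordinates are uniform and pairwise independent. Let $P_K$ be the law of $\bX$ when $z=1$ on $K$ and $z$ is uniform elsewhere. Each row gives a vector $z$, with $z_a=1$ if and only if the row is adjacent to $a$. The rows thus give independent points. Their law is $P_0$ if there is no clique, and $P_*=(1-w)P_0+wP_K$ in the planted case.

In the planted case put
$$
T(\bx)=\frac{\pi}{2|K_1||K_2|}\sum_{a\in K_1,\,b\in K_2}\cos(\pi x_{ab}).
$$
Then $g=1-2T\in\cG_1(1+\pi)\subseteq\cG_1(R)$. Given $z$, the mean of $T$ is the product of the averages of $z$ over $K_1$ and $K_2$. Hoeffding's inequality, applied to these averages and then to $T$ given $z$, proves (\ref{eq:conc}). By pairwise independence,
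\begin{equation}\label{eq:var}
\int T^2dP_0+\int(T-1)^2dP_K\le\frac C{|K_1||K_2|}=o(1/n).
\end{equation}

\medskip\noindent{\em Labels.}
Let $\widetilde P$ be the following law of $(\bX,Y)$. With probability $1-w/4$, draw $\bX\sim P_0$ and an independent label with logit $1$. With probability $w/4$, draw $\bX\sim P_K$ and an independent label with logit $-1$. Writing $\nu_1=F(1)$ and $\nu_0=F(-1)$, we have
$$
\widetilde P(\cdot\,,Y=y)=\frac{\nu_{1-y}}4\,P_*+\Big[\Big(1-\frac w4\Big)\nu_y-\frac{(1-w)\nu_{1-y}}4\Big]P_0 .
$$
The bracket is positive because $\nu_{1-y}/\nu_y\le e<4$. The four weights do not depend on $K$. So we can generate $n$ observations from $\widetilde P$ without knowing $K$: for each one, choose a label and a source according to these weights, and take the features from a new row or from a draw of $P_0$. Rounding the weights to $n$ bits has a negligible effect. We use the same recipe whether or not the graph has a clique.

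Let $\bar P=(1-w/4)P_0+(w/4)P_K$. The divergence between Bernoulli laws with logits $z$ and $z'$ is at most $(z-z')^2/8$. By (\ref{eq:var}), replacing the logits $\pm1$ with $g(\bX)$ changes the law of the whole sample by $o(1)$ in total variation. So does conditioning the features on $G$. Our sample is therefore within $o(1)$ of a sample from the pair $(g,\bar P(\cdot|G))$, which is regular by Lemma \ref{lem:regular}.

\medskip\noindent{\em The test.}
Train the classifier on this sample and fix its random seed. In the planted case, Markov's inequality and the hard margin show that $\bar P(\heta\ne\eta^*)=o(w)$ with probability tending to one. By (\ref{eq:conc}), on this event
$$
P_0(\heta=0)=o(w),\qquad P_K(\heta=0)=1-o(1),\qquad P_*(\heta=0)=(1+o(1))w .
$$
Let $S_*$ be the number of zeros predicted on $n$ unused rows, and $S_0$ the number predicted on $n$ new draws from $P_0$. Declare a clique if $S_*\ge nw/2$ and $S_0\le nw/4$. As $nw\to\infty$, a planted clique is declared with probability tending to one.

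If there is no clique, then given $\heta$ both counts are binomial with the same parameters $n$ and $w_0=P_0(\heta=0)$. If $w_0\le3w/8$, the first condition fails with probability tending to one. Otherwise the second does. The test runs in polynomial time, which contradicts Assumption \ref{as:pc}. \qed

\subsubsection{Proof of Theorem \ref{th:sq}}
\noindent{\em A random instance.}
Let $N=n^{1+\delta}$ for a small $\delta>0$. Fix a smooth nonzero $\phi$ with compact support in $(0,1)$ and $0\le\phi\le1$. For an integer $q\ge2$ and a set $S\subset\{0,\dots,q^2-1\}$ of size $q$, put
$$
u_S(x)=N^{-1/2}\sum_{a=0}^{q^2-1}\big(qI\{a\in S\}-1\big)\phi(q^2x-a).
$$
Then $\int u_S=0$ and $\tau^2:=\int u_S^2=(q-1)N^{-1}\int\phi^2$. By (\ref{eq:bumps}), $\|u_S\|_s^2\le Cq^{4s+1}/N$. Choose uniformly and independently a set $K$ of $k$ features and sets $S_j$ for $j\in K$. Write $u_j=u_{S_j}$ and
$$
T(\bx)=\sum_{j\in K}u_j(x_j),\qquad g=1-2T,\qquad w=k\tau^2 .
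$$
In case 1 take $q=2$ and $k=\lfloor cR\sqrt N\rfloor$. In case 2 take $q=\lfloor cN^{1/(4s+1)}\rfloor$ and $k=d_0$. For small $c$ we have $g\in\cG$. For small $\delta$ and large $n$, the conditions on $\kappa$ give
$$
N^{-1/2}\le w\le n^{-c},\qquad w\ge\rho_nn^{-\epsilon/2},\qquad \|u_j\|_\infty\le qN^{-1/2}\le n^{-c},\qquad k^2\le d,
$$
and $k\to\infty$.

For $\lambda\in\{0,1/w\}$ and $y\in\{0,1\}$, let $\Pi_{\lambda,y}$ be the product design whose $j$-th marginal has density proportional to $(1+\lambda u_j)e^{-2yu_j}$ for $j\in K$, and is uniform otherwise. These densities are nonnegative because $u_j\ge-N^{-1/2}\ge-w$. For $0\le z\le4$,
\begin{equation}\label{eq:norm}
\int(1+\lambda u_j)e^{-zu_j}=1+O\big((1+\lambda)\tau^2\big)=1+O\big((1+\lambda)w/k\big),
\end{equation}
and the integral does not depend on $S_j$.

Put $P_0=\Pi_{0,0}$, the uniform design, and $P_K=\Pi_{1/w,0}$. Under these designs $T$ has means $0$ and $1$ respectively, and variance at most $w+qN^{-1/2}$. Bernstein's inequality gives (\ref{eq:conc}).

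Let $Q=(1-w)P_0+wP_K$, and let $\widetilde P(d\bx,y)$ be proportional to $e^{yg(\bx)}Q(d\bx)$. Under $\widetilde P$ the logit is exactly $g$. Moreover $\widetilde P(\cdot\,,Y=y)=\sum_\lambda a_{\lambda,y}\Pi_{\lambda,y}$, and by (\ref{eq:norm}) the weights are nonrandom and satisfy
$$
a_{0,0}\to\frac1{1+e}>\frac14,\qquad a_{0,1}\to\frac e{1+e},\qquad a_{1/w,y}\asymp w .
$$
Also by (\ref{eq:norm}), $\int e^{2g}dQ\le C$. The Cauchy--Schwarz inequality then shows that $\widetilde P(\bX\notin G)$ is negligible. By Lemma \ref{lem:regular}, conditioning $\widetilde P$ on $\bX\in G$ produces a regular pair. This is our instance.

\medskip\noindent{\em A moment bound.}
Fix $(\lambda,y)$ and put $\varepsilon_\lambda=(1+\lambda)N^{-1/2}\le2$. Write the density of $\Pi_{\lambda,y}$ as $L=\prod_{j\in K}(1+b_j(x_j))$, where $\int b_j=0$. By (\ref{eq:norm}) and $\tau^2\le N^{-1/2}$,
$$
|b_j(x)|\le C(1+\lambda)(|u_j(x)|+\tau^2)\le C\varepsilon_\lambda\big(qI\{\lfloor q^2x\rfloor\in S_j\}+1\big).
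$$
Let primes denote an independent copy of the instance. Then $|\int b_jb_j'|\le C\varepsilon_\lambda^2(|S_j\cap S_j'|+3)$. The correlation
$$
\chi=\int(L-1)(L'-1)\,dP_0=\prod_{j\in K\cap K'}\Big(1+\int b_jb_j'\Big)-1
$$
therefore satisfies $|\chi|\le\varepsilon_\lambda^2\prod_{j\in K\cap K'}C(|S_j\cap S_j'|+3)$.

If $Z$ is the size of the intersection of two independent uniform $m$-subsets of a set with at least $m^2$ elements, then $\mE\binom Zi\le1/i!$, so $\mE z^Z\le e^z$ for all $z\ge1$. Applying this to the $S_j$ and then to $K$ gives $\mE\chi^r\le C_r\varepsilon_\lambda^{2r}$ for every even $r$. We now use the Cauchy--Schwarz inequality in $L_2(P_0^{\otimes r})$, as in \cite{bbhls}. For every fixed $\Psi\in L_2(P_0)$,
\begin{equation}\label{eq:moment}
\mE\Big(\int\Psi\,d(\Pi_{\lambda,y}-P_0)\Big)^r=\big\langle\Psi^{\otimes r},\mE(L-1)^{\otimes r}\big\rangle
\le\|\Psi\|^r(\mE\chi^r)^{1/2}\le C_r\big(\varepsilon_\lambda\|\Psi\|\big)^r,
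\end{equation}
where $\|\cdot\|$ is the norm of $L_2(P_0)$.

\medskip\noindent{\em Answering the queries.}
Under the reference law, $\bX\sim P_0$ and $Y$ is independent of $\bX$, with the same marginal as under $\widetilde P$. This law does not depend on the instance. Let a fixed query $\Phi$ have mean $v_0$ under the reference law and mean $v$ under the instance. Up to a negligible term,
$$
v-v_0=\sum_{\lambda,y}a_{\lambda,y}\int(\Phi(\cdot,y)-v_0)\,d(\Pi_{\lambda,y}-P_0).
$$
We have $a_{\lambda,y}\varepsilon_\lambda\le CN^{-1/2}$ and $\|\Phi(\cdot,y)-v_0\|^2\le Cv_0(1-v_0)$. By (\ref{eq:moment}) and Markov's inequality, outside an event of probability $C_rn^{-\delta r/2}$,
$$
|v-v_0|\le\tfrac14\sqrt{v_0(1-v_0)/n}+\tfrac1{8n}\le\tfrac14\sqrt{v(1-v)/n}+\tfrac18|v-v_0|+\tfrac1{4n}.
$$
The second inequality uses $v_0(1-v_0)\le v(1-v)+|v-v_0|$. In that case $v_0$ is an admissible answer.

Answer each query with $v_0$ whenever this is admissible, and with $v$ otherwise. Take $r$ large, and apply the union bound to the queries that the algorithm makes when it always receives $v_0$. With probability $1-o(1)$ its output coincides with the classifier $\eta_0$ of that run, which is independent of the instance.

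Let $U=\{\eta_0=0\}$. By the hard margin and (\ref{eq:conc}),
$$
\cE(\eta_0)\ge c\big(P_0(U)+wP_K(U^c)\big)-o(w).
$$
If $P_0(U)\ge w$, this is at least $cw$. If $P_0(U)<w$, then (\ref{eq:moment}) with $r=2$ and $\Psi=I_U$ shows that $P_K(U)\to0$ in probability, and the same bound holds with probability $1-o(1)$. The excess risk averaged over the instances is thus at least $cw\ge\rho_nn^{-\epsilon}$ for large $n$, and some instance attains the average. \qed

\end{document}
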